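# Arctic surfaces, limit shapes and height functions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A limit shape theorem locates a random height function up to an error $o(n)$. An arctic theorem says that on the frozen facets of the limit shape the height is exactly deterministic. Romik asked, for domino tilings of the Aztec diamond and for boxed plane partitions, whether the second statement can be recovered from the first. We prove that it can, for every periodic Lipschitz model with convex pair interactions, in every dimension $d\ge2$ and in arbitrary domains. The only condition on the boundary data is that the lowest and highest configurations have exact facets. The probability of a defect is at most $e^{-cn^{d-1}}$, which is the correct order. The theorem applies to boxed solid partitions and their higher-dimensional analogues, to graph homomorphisms from $\mathbb Z^d$ to $\mathbb Z$, and to square ice with arbitrary boundary profile. The main ingredient is a large deviation bound of volume order, uniform in the boundary data. Its proof uses neither exact formulas nor the surface tension.

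## 1. Introduction

### 1.1. Limit shapes and arctic theorems

A random domino tiling of a large Aztec diamond obeys two laws of large numbers. Its scaled height function converges to a limit shape [9], which is affine in each of the four corners cut off by the inscribed circle. The arctic circle theorem [15] adds that, with high probability, these corners contain no misplaced domino at all. The first law by itself allows $o(n^2)$ misplaced dominoes.

Romik [22, Section 7.1] pointed out this gap after deriving the limit shape from a large deviation principle. For square Young tableaux the analogous gap had been closed in [21], by a combinatorial argument inspired by Vershik and Kerov [24]. He asked whether this could be done for the Aztec diamond, and for the boxed plane partitions of [11].

Limit shapes are by now understood in great generality [10, 18, 23]. Arctic theorems have been proved model by model, using exact solvability. They are known for lozenge tilings of large classes of polygons [2]. Aggarwal [1] treated uniform alternating sign matrices and square ice on three-bundle domains, by justifying the tangent method of Colomo and Sportiello [12]. The recent preprints [26, 27] treat the domain-wall six-vertex model with other weights. All of these results are planar. In three dimensions frozen regions have been observed numerically [19, 25], but we know of no published theorem identifying them with the facets of a limit shape.

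The goal of this paper is to close the gap for a general class of models, in all dimensions.

### 1.2. Height functions and frozen states

Let $\mathbb V=\mathbb Z^d\times B$, where $B$ is a finite set. In expressions such as $|x-y|$, $x/n$ and $s\cdot x$, a vertex stands for its position in $\mathbb Z^d$. Norms are supremum norms unless stated otherwise, and $Q_n=\{x\in\mathbb V:|x|\le n\}$.

Fix an integer $r\ge1$. A *bond* is a pair of distinct vertices at distance at most $r$. Each bond $xy$ has an orientation and a convex potential $V_{xy}:\mathbb Z\to\mathbb R\cup\{+\infty\}$, both invariant under translation by $\mathbb Z^d$. A function $h:\mathbb V\to\mathbb Z$ is *admissible* if $V_{xy}(h(y)-h(x))<\infty$ on every bond. We assume that, for some integer $K\ge1$, all admissible functions satisfy $|h(y)-h(x)|\le K$ on every bond. We call these data a *model*.

Let $m\le M$ be integer-valued functions such that $\Omega=\{m<M\}$ is finite and some admissible function lies between them. We call $m$ and $M$ the *obstacles*. Define a probability measure on admissible functions $m\le h\le M$ by

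$$
\mathbb P_{m,M}(h)\ \propto\ \exp\Big(-\sum_{xy\text{ meeting }\Omega}V_{xy}\big(h(y)-h(x)\big)\Big).
$$

Fixed boundary values on a domain are the special case in which $m$ and $M$ are their lowest and highest extensions.

A *frozen state* of slope $s\in\mathbb Z^d$ is an admissible function $\chi$ with two properties. First, $\chi(x+z)=\chi(x)+s\cdot z$ for $z\in\mathbb Z^d$. Second, there is a nonzero $\tau\in\mathbb Z^d$ such that, for every admissible $h$, the difference $g=h-\chi$ satisfies

$$
g(y+\tau)\ge g(x)\qquad\text{whenever }|x-y|\le1. \tag{1}
$$

Thus $\chi$ is as steep as the model permits in an open cone of directions. For example, suppose that $h(x+e_i)-h(x)\in\{0,1\}$ for all $i$. Then each of the $2^d$ functions $s\cdot x$ with $s\in\{0,1\}^d$ is a frozen state, with $\tau_i=1-2s_i$.

### 1.3. An arctic theorem in every dimension

We say that functions $f_n$ *scale to* a continuous function $w:\mathbb R^d\to\mathbb R$ if

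$$
\max_{x\in Q_{Rn}}|n^{-1}f_n(x)-w(x/n)|\to0\qquad\text{for every }R.
$$

If random functions scale to a deterministic $w$ in probability, we call $w$ their *limit shape*.

**Theorem 1 (The arctic theorem).** *Consider a model in dimension $d\ge2$ with a frozen state $\chi$ of slope $s$. Let $m_n\le M_n$ be admissible functions that agree outside $Q_n$ and scale to $\overline m$ and $\overline M$. Let $h_n\sim\mathbb P_{m_n,M_n}$ have limit shape $u$. Let $a_n$ be integers with $a_n/n\to a$, and define the facet of a function $w$ by*

$$
\mathcal F(w)=\operatorname{interior}\{y\in\mathbb R^d:w(y)=s\cdot y+a\}.
$$

*Assume that the facets of the obstacles are exact: for every compact $A\subset\mathcal F(\overline m)$ we have $m_n=\chi+a_n$ on $nA$ for large $n$, and likewise for $M_n$.*

*Then for every compact $A\subset\mathcal F(u)$ there is $c>0$ such that, for large $n$,*

$$
\mathbb P\big(h_n=\chi+a_n\text{ at every vertex of }nA\big)\ \ge\ 1-e^{-cn^{d-1}}.
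$$

Conversely, on a compact set where $u(y)\ne s\cdot y+a$, the limit shape already shows that with high probability $h_n$ is nowhere equal to $\chi+a_n$. By (1), the points covered by neither statement lie on two Lipschitz hypersurfaces. These are the arctic surfaces, and they determine the frozen region.

Some assumption on the obstacles is needed. The indicator of a random Young diagram in an $n\times n$ square has limit shape $0$, but is not constant. Section 6 shows that our assumption holds for the standard discretization of any boundary profile in a model with $|B|=1$. It also shows that the exponent $d-1$ cannot be improved.

The proof rests on the following bound, which we apply in both dimensions $d$ and $d-1$.

**Theorem 2 (A uniform large deviation bound).** *Consider a model in dimension $d\ge1$. For every $\varepsilon>0$ there are $c>0$ and $n_0$ with the following property. If $n\ge n_0$ and $m\le M$ are admissible and agree outside $Q_n$, then two independent samples $f,g$ of $\mathbb P_{m,M}$ satisfy*

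$$
\mathbb P\big(\|f-g\|\ge\varepsilon n\big)\le e^{-cn^d}.
$$

By Theorem 2 and the Arzelà–Ascoli theorem, a limit shape always exists along a subsequence, and Theorem 1 applies along any such subsequence. Suppose that a large deviation principle at speed $n^d$ is available, as it is for non-taut boundary data [18, Theorem 4.10]. Then Theorem 2 forces the rate function to have a single zero, so the whole sequence converges.

The usual route to this uniqueness is strict convexity of the surface tension [17, 18, 23], supplemented in the plane by the treatment of extremal slopes in [13]. Theorem 2 needs neither.

### 1.4. The technique

The level sets of $h-\chi$ are bounded by nested random surfaces of dimension $d-1$. A defect in a facet means that one of these surfaces has strayed from the others. We show that a stack of $\delta n$ such surfaces can be spread out at a small cost in entropy per surface. It follows that the outermost surface is controlled by a single free surface, up to a factor $e^{\eta n^{d-1}}$ with $\eta$ small. Theorem 2 in dimension $d-1$ overcomes this factor. Hence all $\delta n$ surfaces stay together, and that many surfaces are visible in the limit shape.

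To prove Theorem 2, we suppose that two different profiles both have probability $e^{-o(n^d)}$. By translating, averaging and folding them, we produce two sets of configurations whose difference has order $n^d$ separate peaks. The peaks can be transferred independently from one set to the other. This gives disjoint events whose probabilities add up to more than one.

The paper is organized as follows. Section 2 recalls the correlation inequality behind these operations. Section 3 proves Theorem 2. Section 4 studies stacks of level surfaces, and Section 5 proves Theorem 1. Section 6 contains the applications, and Section 7 some remarks.

## 2. An exchange inequality

Call $\varphi:\mathbb Z\to\mathbb Z$ a *step map* if $\varphi(k+1)-\varphi(k)\in\{0,1\}$ for all $k$. Put

$$
T(a,b)=a+\varphi(b-a),\qquad T'(a,b)=b-\varphi(b-a).
$$

Both maps are nondecreasing in each argument and commute with adding a common constant to $a$ and $b$. Their sum is $a+b$. Choosing one step map for each coordinate defines $T$ and $T'$ on $\mathbb Z^N\times\mathbb Z^N$.

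The next lemma is due to Halikias, Klartag and Slomka [14]. It contains the four functions theorem [3] and the discrete Prékopa–Leindler inequality of Klartag and Lehec [16]. We include a proof for completeness.

**Lemma 3.** *Let $F_1,\dots,F_4:\mathbb Z^N\to[0,\infty)$ have finite support, and suppose that $F_1(a)F_2(b)\le F_3(T(a,b))\,F_4(T'(a,b))$ for all $a,b$. Then $\sum F_1\sum F_2\le\sum F_3\sum F_4$.*

*Proof.* Summing out one coordinate at a time reduces the claim to $N=1$. In that case we induct on the total size of the supports of $F_1$ and $F_2$, which we may assume nonempty.

Let $k_1,k_2$ be the largest points of these supports, and put $k_3=T(k_1,k_2)$ and $k_4=T'(k_1,k_2)$. We may assume that each $F_i$ vanishes above $k_i$. Let $p_i$ be the proportion of the mass of $F_i$ lying strictly below $k_i$.

Suppose that the conclusion fails. We claim that

$$
(1-p_1)(1-p_2)<(1-p_3)(1-p_4),\qquad p_1p_2\le p_3p_4,\qquad p_1,p_2\le\max(p_3,p_4).
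$$

The first inequality follows from the hypothesis at $(k_1,k_2)$. The second follows from the induction hypothesis after deleting all four top points. For the third, note that $T(k_1-1,k_2)<k_3$ or $T'(k_1-1,k_2)<k_4$. So the induction hypothesis applies after deleting $k_1$ and one of $k_3,k_4$. The same holds with $k_2$ in place of $k_1$.

By symmetry assume $p_3\ge p_4$. The first and third inequalities give $p_4<p_i\le p_3$ for $i=1,2$. From $(p_3-p_1)(p_3-p_2)\ge0$ and the second inequality we get $p_1+p_2\le p_3+p_4$. The same computation for the numbers $1-p_i$, of which $1-p_4$ is the largest, gives $p_1+p_2>p_3+p_4$. This is a contradiction. $\square$

Now choose a step map $\varphi_x$ for each vertex $x$. The associated *exchange* sends a pair of functions $(f,g)$ to $(f',g')=(T(f,g),T'(f,g))$.

**Lemma 4.** *Let $\mu_1,\mu_2$ be two measures of the form $\mathbb P_{m,M}$ for the same model, and let $\mathcal A,\mathcal B$ be subsets of their supports. Assume that for all $(f,g)\in\mathcal A\times\mathcal B$:*

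*(i) $f'$ lies between the obstacles of $\mu_1$, and $g'$ between those of $\mu_2$;*

*(ii) for every bond $xy$, the maps $\varphi_x$ and $\varphi_y$ agree at one of the two numbers $(g-f)(x)$ and $(g-f)(y)$.*

*Let $\mathcal A'$ and $\mathcal B'$ be the sets of all the resulting $f'$ and $g'$. Then*

$$
\mu_1(\mathcal A)\,\mu_2(\mathcal B)\le\mu_1(\mathcal A')\,\mu_2(\mathcal B').
$$

*Proof.* By (ii), a single step map describes the exchange at both ends of any given bond. Hence the increments of $f'$ and $g'$ across the bond lie between those of $f$ and $g$, and have the same sum. By convexity, the total energy of the bond does not increase.

Compute all weights using the bonds that meet one finite set, outside which both measures are deterministic. Apply Lemma 3 to these weights restricted to $\mathcal A,\mathcal B,\mathcal A',\mathcal B'$. By (i), dividing by the two partition functions gives the claim. $\square$

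Condition (ii) is automatic if all the $\varphi_x$ are equal. Condition (i) is automatic if $\mu_1=\mu_2$ and all $\varphi_x(0)=0$, since $f'$ and $g'$ then lie pointwise between $f$ and $g$.

The choice $\varphi(k)=\min(k,0)$ gives the minimum and the maximum. The choice $\varphi(k)=\lfloor k/2\rfloor$ gives the midpoint, rounded down and up. Since $T$ and $T'$ are monotone and commute with adding constants, an exchange takes two sets of diameter at most $L$ to two sets of diameter at most $L$.

## 3. A large deviation bound

We first count Lipschitz functions up to a given precision. Part (b) below is a form of quantitative differentiation, in the spirit of [4]. It says that every Lipschitz function has a scale at which it can be described much more cheaply than part (a) suggests.

**Lemma 5.** *Fix $q\ge1$, and consider the $q$-tuples of admissible functions with prescribed values outside $Q_n$. The following hold for large $n$, uniformly in the prescribed values.*

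*(a) For every $\eta>0$ there is an integer $L$ such that the tuples can be covered by $e^{\eta n^d}$ sets of diameter at most $L$.*

*(b) For every $\theta>0$ there is a finite set $\mathcal L$ of integers $L\ge K$ such that the tuples can be covered by the members of families $\mathcal N_L$, $L\in\mathcal L$. Here $\mathcal N_L$ consists of at most $\exp(\theta(n/L)^d)$ sets of diameter at most $L$.*

*Proof.* Every vertex is within one bond of a fixed copy of $\mathbb Z^d$ in $\mathbb V$. So we may view a tuple as a $K$-Lipschitz map $f:\mathbb Z^d\to\mathbb Z^q$. Below, constants $C$ depend only on $d,q,K$.

(a) Record $\lfloor f/\ell\rfloor$ at the points of $\ell\mathbb Z^d$. Neighboring records differ by at most $K$. So there are at most $\exp(C(n/\ell)^d)$ possibilities, and each determines $f$ to within $C\ell$. Take $\ell$ large.

(b) Fix integers $R\ge2$ and $J$. Cover $Q_{n+1}$ by a cube whose side is at most $3n$ and divisible by $R^J$. Let $\nabla f$ be the array of forward differences, and let $E_j$ denote averaging over the blocks of side $R^j$ that partition the cube.

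The differences $E_j\nabla f-E_{j+1}\nabla f$ are orthogonal. Hence, for some $j<J$, the mean square of this difference is at most $C/J$. Put $\ell=R^j$. Call a block of side $R\ell$ *bad* if the two averages differ by more than $1/R$ on one of its $R^d$ sub-blocks. The proportion of bad blocks is at most $CR^{d+2}/J$. Choose $J$ so that this is at most $R^{-d}$.

On a good block, $f$ is within $C\ell$ of an affine function whose slope is the average $\sigma$ of $\nabla f$ on the block. Indeed, $\ell$ times the average of the $i$th difference over a sub-block equals the difference of the averages of $f$ over two opposite faces. Summing along a row of $k\le R$ sub-blocks, starting at a corner $y$, gives

$$
|f(y+k\ell e_i)-f(y)-k\ell\sigma_i|\le C\ell .
$$

Apply this in each coordinate in turn.

Now record the following data:

- the set of bad blocks;
- $\lfloor f/\ell\rfloor$ at one corner of every block;
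- $\sigma$ to accuracy $1/R$ on every good block;
- $\lfloor f/\ell\rfloor$ at one corner of every sub-block of a bad block.

The tuples with a given record form a set of diameter at most $L=C\ell$, where we take $C\ge K$ to be an integer. The logarithm of the number of records is at most

$$
C\Big(\frac n{R\ell}\Big)^d\big(\log R+R^{-d}R^d\big)\le C\,\frac{\log R}{R^d}\Big(\frac nL\Big)^d .
$$

Take $R$ large. There is one value of $L$ for each $j<J$. $\square$

*Proof of Theorem 2.* Suppose that the theorem fails. Then for some $\varepsilon>0$, along a sequence of values of $n$, there are measures $\mu_n=\mathbb P_{m_n,M_n}$ under which $\|f-g\|\ge\varepsilon n$ has probability $e^{-o(n^d)}$. After adding constants and passing to a subsequence, $m_n$ scales to some $\overline m$.

Call a $K$-Lipschitz function $w$, equal to $\overline m$ outside $[-1,1]^d$, *attainable* if for every $\gamma>0$

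$$
\mu_n\big(|f(x)-nw(x/n)|\le\gamma n\text{ on }Q_n\big)=e^{-o(n^d)}.
$$

The attainable functions form a uniformly closed set. By Lemma 4 this set is closed under midpoints, so it is convex.

Use the records in the proof of Lemma 5(a) with $\ell=\lfloor\sqrt n\rfloor$. They divide the pairs $(f,g)$ into $e^{o(n^d)}$ classes of diameter $o(n)$. One class meets the event $\|f-g\|\ge\varepsilon n$ in probability $e^{-o(n^d)}$. By the Arzelà–Ascoli theorem, along a further subsequence there are two distinct attainable functions $u$ and $v$. Put $p=v-u$. We may assume that $\max p=4\beta>0$. Let $E=\{p>2\beta\}$, an open subset of $(-1,1)^d$.

*Step 1: translating.* Let $\rho=\beta/(4K)$ and $|z|\le2\rho$. Put $\zeta=\lfloor nz\rfloor$ and $t=\lfloor\beta n\rfloor$. Given two configurations $f,g$, let $f^*=f(\cdot+\zeta)+t$. By periodicity, $f^*$ is a configuration for translated obstacles.

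Apply the minimum–maximum exchange to $(g,f^*)$, and translate the second output back. The results are

$$
\min\big(g,\ f(\cdot+\zeta)+t\big)\qquad\text{and}\qquad\max\big(f,\ g(\cdot-\zeta)-t\big).
$$

For large $n$ the Lipschitz bound gives $f(\cdot+\zeta)+t\ge f$ and $g(\cdot-\zeta)-t\le g$. So both results lie pointwise between $f$ and $g$, and Lemma 4 applies.

Taking $f$ near $u$ and $g$ near $v$, we see that $\min(v,u(\cdot+z)+\beta)$ and $\max(u,v(\cdot-z)-\beta)$ are attainable. On $E$ these functions equal $u(\cdot+z)+\beta$ and $v(\cdot-z)-\beta$.

*Step 2: finding $d$ independent directions.* Let $\kappa$ be a smooth probability density supported in $\{|z|\le\rho\}$, and put $\tilde p=p*\kappa$. Average the functions of Step 1 against $\kappa$. For each $|z|\le\rho$ we obtain attainable functions $u_z,v_z$ with

$$
v_z-u_z=\tilde p(\cdot+z)-2\beta\qquad\text{on }E.
$$

Since $|\tilde p-p|\le\beta/2$, the set on which $\tilde p$ attains its maximum is a compact subset of $E$. Let $y_0$ be a point of this set with largest Euclidean norm.

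The vectors $\nabla\tilde p(y_0+z)$, $|z|\le\rho$, span $\mathbb R^d$. Otherwise $\tilde p$ would be constant on a segment centered at $y_0$, contrary to the choice of $y_0$. We can therefore choose attainable pairs $(u_i,v_i)$, $1\le i\le d$, such that

$$
\Phi=(v_1-u_1,\dots,v_d-u_d)
$$

is smooth near $y_0$ and has invertible derivative there.

For some $\gamma>0$, the map $\Phi$ takes a compact set $X\subset E$ homeomorphically onto a closed cube of side $4\gamma$. Let $Y$ be the concentric cube of side $2\gamma$. Every continuous $\Psi:X\to\mathbb R^d$ with $\|\Psi-\Phi\|\le\gamma$ has $Y$ in its image. Indeed, for $y\in Y$, Brouwer's theorem gives a fixed point of $\xi\mapsto y+\xi-\Psi(\Phi^{-1}\xi)$ in the larger cube.

*Step 3: passing to a bounded scale.* Choose

$$
0<\theta<\Big(\frac{\gamma}{40\cdot2^d}\Big)^d\log2. \tag{2}
$$

Take $2d$ independent samples $(f_i,g_i)_{i\le d}$. With probability $e^{-o(n^d)}$, their scaled versions are within $\gamma/4$ of $(u_i,v_i)_{i\le d}$ on $Q_n$.

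Intersect this event with a suitable set from Lemma 5(b), and project to the $2d$ coordinates. For some $L\in\mathcal L$ we obtain sets $\mathcal A_i,\mathcal B_i$ of such configurations, each of diameter at most $L$, with

$$
\prod_{i=1}^d\mu_n(\mathcal A_i)\,\mu_n(\mathcal B_i)\ge\exp\big(-\theta(n/L)^d-o(n^d)\big). \tag{3}
$$

Fix $f_i\in\mathcal A_i$ and $g_i\in\mathcal B_i$, and put $\psi_i=g_i-f_i$. Interpolate $\psi=(\psi_1,\dots,\psi_d)$ multilinearly from one copy of $\mathbb Z^d$. By Step 2, for large $n$ the image of the interpolation contains $nY$. Hence every point of $nY$ is within $2K$ of $\psi(x)$ for some vertex $x$.

*Step 4: folding.* Put $H=20\cdot2^dL$ and $\Lambda(k)=\operatorname{dist}(k,2H\mathbb Z)$. Then $\varphi(k)=(k-\Lambda(k))/2$ is a step map vanishing at $0$. Its exchange satisfies $g'-f'=\Lambda(g-f)$. Apply it to each pair $(\mathcal A_i,\mathcal B_i)$, obtaining $(\mathcal A_i',\mathcal B_i')$.

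Next merge $\mathcal A_1',\dots,\mathcal A_d'$ into one set $\mathcal A$ by $d-1$ successive midpoint exchanges. Each time keep the midpoints rounded down, and bound the probability of the other output by $1$. Merge the $\mathcal B_i'$ into $\mathcal B$ in the same order. Both sets have diameter at most $L$. By Lemma 4 and (3),

$$
\mu_n(\mathcal A)\,\mu_n(\mathcal B)\ge\exp\big(-\theta(n/L)^d-o(n^d)\big). \tag{4}
$$

Let $F\in\mathcal A$ and $G\in\mathcal B$ be the elements produced from the fixed $f_i,g_i$. There are weights $\omega_i\ge2^{-d}$ with sum $1$ such that $\Delta=G-F$ satisfies

$$
\Big|\Delta-\sum_{i=1}^d\omega_i\Lambda(\psi_i)\Big|\le1 .
$$

The cube $nY$ contains $N\ge(\gamma n/(2H))^d$ points all of whose coordinates are odd multiples of $H$. Step 3 gives corresponding vertices $x_1,\dots,x_N$, at which

$$
\Delta(x_j)\ge H-2K-1\ge H-3L .
$$

Consider a path of bonds between two of these vertices. Along it some $\psi_i$ passes an even multiple of $H$, in steps of size at most $2K$. So at some vertex of the path $\Lambda(\psi_i)\le K$, and there

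$$
\Delta\le H-2^{-d}H+K+1\le H-18L .
$$

Therefore $x_1,\dots,x_N$ lie in distinct connected components $C_1,\dots,C_N$ of $\{\Delta>H-18L\}$.

*Step 5: transferring the peaks.* Put $b=H-10L>0$. For $I\subset\{1,\dots,N\}$, consider the exchange with $\varphi_x(k)=\max(k-b,0)$ for $x\in\bigcup_{j\in I}C_j$ and $\varphi_x=0$ elsewhere.

Let $(f,g)\in\mathcal A\times\mathcal B$. If a bond leaves this union, then $g-f\le H-16L<b$ at its outer end. So condition (ii) of Lemma 4 holds. The first output set $\mathcal A_I$ therefore satisfies $\mu_n(\mathcal A_I)\ge\mu_n(\mathcal A)\mu_n(\mathcal B)$.

The sets $\mathcal A_I$ are pairwise disjoint. Indeed, if $j\notin I$ then $f'(x_j)=f(x_j)\le F(x_j)+L$. If $j\in I$, then

$$
f'(x_j)\ge g(x_j)-b\ge F(x_j)+\Delta(x_j)-L-b\ge F(x_j)+6L .
$$

Hence $2^N\mu_n(\mathcal A)\mu_n(\mathcal B)\le1$. Together with (4), this gives

$$
\Big(\frac{\gamma}{40\cdot2^d}\Big)^d\Big(\frac nL\Big)^d\log2\le\theta\Big(\frac nL\Big)^d+o(n^d).
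$$

Since $L$ is bounded, this contradicts (2). $\square$

## 4. Stacks of level surfaces

From now on $d\ge2$ and $\chi$ is a frozen state. Subtracting $\chi$ from every function gives another model. So we may assume that $\chi=0$, and also that $V_{xy}(0)=0$ on every bond. Iterating (1), every admissible $g$ satisfies

$$
g(y+j\tau)\ge g(x)\qquad\text{whenever }j\ge\max(1,|x-y|). \tag{5}
$$

The reflection $g\mapsto-g$ gives a model with the same properties, with $-\tau$ in place of $\tau$.

This section proves a maximum principle. If two nearby level surfaces are close to each other in both obstacles, then they are close in the random configuration.

**Theorem 6.** *For every $\varepsilon>0$ there are $\delta,c>0$ such that the following holds for large $n$. Let $m\le M$ be admissible and agree outside $Q_n$. Let $1\le k\le\delta n$ and $t\ge0$ be integers. Assume that both $g=m$ and $g=M$ satisfy*

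$$
g(x-t\tau)\ge1\ \Longrightarrow\ g(x)\ge k\qquad(x\in Q_{2n}). \tag{6}
$$

*Then, with probability at least $1-e^{-cn^{d-1}}$, a sample $g$ of $\mathbb P_{m,M}$ satisfies (6) with $t$ replaced by $t+\lceil\varepsilon n\rceil$.*

Call $U\subset\mathbb V$ a *layer* if its indicator is admissible. Each $V_{xy}$ is finite on an interval containing $0$. So the level sets $\{g\ge j\}$ of admissible functions are layers, and so are finite unions and intersections of layers. By (5), a layer other than $\emptyset$ and $\mathbb V$ meets every line $x+\mathbb Z\tau$ in a half-line pointing in the direction $\tau$.

Let $\mathcal C_n$ be the union of the lines $x+\mathbb Z\tau$ through $Q_n$. Let $P^-\subset P^+$ be layers that agree outside $\mathcal C_n$. Then $P^+\setminus P^-$ is finite. We write $\nu$ for the law of the random layer $U$ whose indicator has obstacles $\mathbf 1_{P^-}$ and $\mathbf 1_{P^+}$.

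If one of $P^\pm$ is $\emptyset$ or $\mathbb V$, the two are equal. The next two lemmas are then trivial, and we exclude this case in their proofs.

**Lemma 7.** *For every $\varepsilon>0$ there is $c_0>0$ such that, for large $n$, all such $P^\pm$, all $x$ and all $j\ge\varepsilon n/2$,*

$$
\nu(x\in U)\,\nu(x+j\tau\notin U)\le e^{-c_0n^{d-1}}.
$$

*Proof.* We check that layers form a model of dimension $d-1$. Choose a sublattice of $\mathbb Z^d$ of rank $d-1$ whose span does not contain $\tau$. Choose a set $\mathbb V'$ of representatives of the lines that is invariant under this sublattice. Then $\mathbb V'\cong\mathbb Z^{d-1}\times B'$ with $B'$ finite. Encode a layer by the function $f:\mathbb V'\to\mathbb Z$ such that

$$
U=\{x+i\tau:x\in\mathbb V',\ i\ge f(x)\}.
$$

Take $x,y\in\mathbb V'$ and a bond from $x$ to $y+l\tau$, with potential $V$. Its translates by $\mathbb Z\tau$ have total energy

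$$
V(1)\,\big(f(x)-f(y)+l\big)_+\ +\ V(-1)\,\big(f(y)-f(x)-l\big)_+ ,
$$

with the convention $\infty\cdot0=0$. This is constant if $x=y$. Otherwise it is a convex function of $f(y)-f(x)$, because $V(1)+V(-1)\ge2V(0)=0$.

The resulting potentials are periodic and have finite range. By (5), the functions of finite energy are uniformly Lipschitz. Finally, the obstacles agree outside a box of side $O(n)$.

If $x\in U$ and $x+j\tau\notin U'$, then the functions encoding $U$ and $U'$ differ by more than $j$ somewhere. The lemma follows from Theorem 2. $\square$

The next lemma compares the outermost of $k$ interacting layers with a single free layer.

**Lemma 8.** *For every $\eta>0$ the following holds for all sufficiently large integers $S$ and $n$, uniformly in $P^\pm$ and in $k\ge1$. Let $g\sim\mathbb P_{m,M}$, where the obstacles need not be admissible. Assume that $M\le k$ on $\Omega=\{m<M\}$, and that*

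$$
m(x)\ge1\Rightarrow x\in P^-,\qquad M(x)\ge1\Rightarrow x\in P^+ \tag{7}
$$

*for every $x$ within distance $r$ of $\Omega$. Then, at every vertex $x$ where (7) holds,*

$$
\mathbb P(g(x)\ge1)\le e^{2\eta n^{d-1}}\,\nu(x+2kS\tau\in U).
$$

*Proof.* We construct a spread-out reference stack, estimate its outermost layer, and show that it dominates $g$.

For $j\ge0$, let $\mathcal S_j$ be the set of admissible functions $G$ with

$$
\sum_{i=1}^j\mathbf 1_{P^--iS\tau}\ \le\ G\ \le\ \sum_{i=1}^j\mathbf 1_{P^+-iS\tau}.
$$

Let $w(G)$ be the exponential of minus the total energy of the bonds meeting $\mathcal C_n$. Only finitely many of these energies are nonzero, and $w$ is invariant under translation by $\tau$. Let $Z_j$ be the total weight of $\mathcal S_j$. Then $Z_0=1$, and $Z_1$ is the partition function of $\nu$.

By Lemma 5(a) in dimension $d-1$, there is a set of layers of $\nu$-probability at least $e^{-\eta n^{d-1}}$ whose encoding functions differ by at most $L=L(\eta)$. Take $S\ge L+r$. Given $U_1,\dots,U_j$ in this set, form $G=\sum_i\mathbf 1_{U_i-iS\tau}$.

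By (5), each of these shifted layers contains the $r$-neighborhood of the preceding one. So no bond is cut by two of them. Hence $G\in\mathcal S_j$, its weight is $\prod_iw(\mathbf 1_{U_i})$, and it determines the $U_i$. We conclude that

$$
Z_j\ge\big(e^{-\eta n^{d-1}}Z_1\big)^j. \tag{8}
$$

Conversely, let $j\ge1$, $G\in\mathcal S_j$ and $W=\{G\ge1\}$. Then $P^-\subset W+jS\tau\subset P^+$ and $G-\mathbf 1_W\in\mathcal S_{j-1}$. Across a bond, the increments of $\mathbf 1_W$ and $G-\mathbf 1_W$ never have opposite signs. Convexity and $V_{xy}(0)=0$ therefore give

$$
w(G)\le w(\mathbf 1_W)\,w(G-\mathbf 1_W). \tag{9}
$$

In particular, the ratios $Z_j/(Z_1Z_{j-1})$ are at most $1$. By (8), the product of the first $2k$ ratios is at least $e^{-2k\eta n^{d-1}}$. We can thus fix $j$ with $k<j\le2k$ and

$$
Z_j\ge e^{-2\eta n^{d-1}}Z_1Z_{j-1}.
$$

Let $G$ be a random element of $\mathcal S_j$, chosen according to its weight. Summing (9), and then using $j\le2k$, gives

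$$
\mathbb P(G(x)\ge1)\le e^{2\eta n^{d-1}}\nu(x+jS\tau\in U)\le e^{2\eta n^{d-1}}\nu(x+2kS\tau\in U). \tag{10}
$$

It remains to compare $g$ with $G$. Consider the exchange that replaces $(g,G)$ by $(\min(g,G),\max(g,G))$ on $\Omega$ and does nothing elsewhere. Note that $G=j$ within distance $r$ of $P^-$, and that the upper obstacle of $G$ equals $j$ on $P^+$.

We check (i) of Lemma 4 at $y\in\Omega$. If $m(y)\ge1$, then $G(y)=j\ge g(y)$. If $m(y)\le0$, then $G(y)\ge0\ge m(y)$. So the minimum respects the obstacles of $g$. If $g(y)\ge1$, then $y\in P^+$ and $g(y)\le j$. So the maximum respects the obstacles of $G$.

For (ii), take a bond joining $y\in\Omega$ to $y'\notin\Omega$. We need $g\le G$ at one of its ends. This holds at $y'$ if $g(y')\le0$. Otherwise $y'\in P^-$ by (7), and then $G(y)=j\ge g(y)$.

For $x\in\Omega$, Lemma 4 with $\mathcal A=\{g(x)\ge1\}$ and $\mathcal B=\mathcal S_j$ now gives $\mathbb P(g(x)\ge1)\le\mathbb P(G(x)\ge1)$. Combine this with (10). For $x\notin\Omega$, either $g(x)\le0$ surely or $x\in P^-$, and the claim is trivial. $\square$

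*Proof of Theorem 6.* Take $c_0$ from Lemma 7 and put $\eta=c_0/8$. Take $S$ large enough for Lemma 8 in both the model and its reflection, and put $\delta=\varepsilon/(8S)$.

Condition on the set where $g\notin[0,k]$ and on the values of $g$ there. The conditional law is $\mathbb P'=\mathbb P_{m',M'}$, where $m'=M'=g$ on that set, and $m'=\max(m,0)$ and $M'=\min(M,k)$ elsewhere. The layers

$$
P^-=\{m\ge1\}\cup\{g>k\},\qquad P^+=\{M\ge1\}\cap\{g\ge0\}
$$

are determined by the conditioning. They satisfy $P^-\subset P^+$ and agree outside $Q_n$. Condition (7) holds for $m',M'$ at every vertex.

Fix $x\in Q_{2n}$ and put $t'=t+\lceil\varepsilon n\rceil$. Lemma 8 gives

$$
\mathbb P'\big(g(x-t'\tau)\ge1\big)\le e^{2\eta n^{d-1}}\,\nu\big(x-(t'-2kS)\tau\in U\big). \tag{11}
$$

By (6) and monotonicity along $\tau$, every $y\in Q_{2n}$ satisfies

$$
y\in P^++t\tau\Rightarrow M'(y)\ge k,\qquad y\in P^-+t\tau\Rightarrow m'(y)\ge k .
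$$

This is condition (7) for the function $k-g$ in the reflected model, the two layers being the complements of $P^++t\tau$ and $P^-+t\tau$. The free layer between these has the law of the complement of $U+t\tau$. Also, the upper obstacle $k-m'$ is at most $k$ on $\{m'<M'\}$. So Lemma 8 gives

$$
\mathbb P'\big(g(x)<k\big)\le e^{2\eta n^{d-1}}\,\nu\big(x-(t+2kS)\tau\notin U\big). \tag{12}
$$

Since $t'-t-4kS\ge\varepsilon n/2$, Lemma 7 shows that one of the two $\nu$-probabilities in (11) and (12) is at most $e^{-c_0n^{d-1}/2}$. Hence

$$
\mathbb P'\big(g(x-t'\tau)\ge1\text{ and }g(x)<k\big)\le e^{-c_0n^{d-1}/4}.
$$

Average over the conditioning and sum over $x\in Q_{2n}$. $\square$

## 5. The frozen region

*Proof of Theorem 1.* Subtracting $\chi+a_n$, we may assume that $\chi=0$ and $a_n=0$. By reflection, it suffices to bound the probability that $h_n\ge1$ somewhere on $nA$.

Choose $\varepsilon>0$ such that $u=0$ on $A'=A+[0,3\varepsilon]\tau$. Choose an integer $R\ge1$ with $A'\subset[-R,R]^d$, and put $t=\lfloor\varepsilon n\rfloor$. We claim that there is $\delta_0>0$ such that, for large $n$,

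$$
m_n(x-t\tau)\ge1\ \Longrightarrow\ m_n(x)\ge\delta_0n\qquad(x\in Q_{2Rn}). \tag{13}
$$

Otherwise, along a subsequence, there are vertices $x_n$ with $x_n/n\to y$, $m_n(x_n-t\tau)\ge1$ and $m_n(x_n)=o(n)$. Then $\overline m(y-\varepsilon\tau)\ge0=\overline m(y)$. The scaling limit of (5) gives

$$
\overline m(y-\varepsilon\tau)\le\overline m(y')\le\overline m(y)\qquad\text{whenever }|y'-(y-\varepsilon\tau/2)|<\varepsilon/2 .
$$

So $y-\varepsilon\tau/2\in\mathcal F(\overline m)$. Exactness of this facet gives $m_n(x_n-\lfloor t/2\rfloor\tau)=0$ for large $n$. By monotonicity this value is at least $1$, a contradiction. This proves (13), and the same argument applies to $M_n$.

Apply Theorem 6 with $Rn$ in place of $n$ and $\varepsilon/R$ in place of $\varepsilon$. Take $k=\lfloor\delta n\rfloor$, with $0<\delta\le\delta_0$ sufficiently small. Outside an event of probability $e^{-cn^{d-1}}$, a vertex of $nA$ where $h_n\ge1$ produces a vertex of $nA'$ where $h_n\ge k$.

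Since $u=0$ on $A'$, an independent copy of $h_n$ is at most $k/2$ throughout $nA'$ with probability tending to $1$. By Theorem 2, the probability that $h_n\ge k$ somewhere on $nA'$ is therefore at most $2e^{-c'n^d}$. Adding the two bounds completes the proof. $\square$

## 6. Back to tilings, matrices and partitions

### 6.1. Arbitrary boundary profiles

Let $\mathbb V=\mathbb Z^d$, so that admissibility is a finite list of inequalities $\alpha_e\le h(x+e)-h(x)\le\beta_e$. Let $\overline m\le\overline M$ be any Lipschitz functions on $\mathbb R^d$ that satisfy the same inequalities and agree outside $[-1,1]^d$. Their standard discretizations are

$$
m_n(x)=\lfloor n\overline m(x/n)\rfloor,\qquad M_n(x)=\lfloor n\overline M(x/n)\rfloor .
$$

These are admissible. Wherever $\overline m(y)=s\cdot y+a$ with $s\in\mathbb Z^d$, we have $m_n(x)=s\cdot x+\lfloor na\rfloor$, and likewise for $M_n$. Theorem 1 therefore gives the following.

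**Theorem 9.** *For the standard discretization of any obstacles in dimension $d\ge2$, let $u$ be a limit shape. Suppose that $u(y)=s\cdot y+a$ on an open set, where $s$ is the slope of a frozen state. Then, for every compact subset $A$ of that set, there is $c>0$ such that for large $n$, with probability at least $1-e^{-cn^{d-1}}$, we have $h_n(x)=s\cdot x+\lfloor na\rfloor$ throughout $nA$.*

This covers every convex nearest-neighbor potential that is finite exactly on an interval $[\alpha,\beta]$. All $2^d$ slopes in $\{\alpha,\beta\}^d$ are then slopes of frozen states. Uniform Lipschitz functions are one example. Graph homomorphisms $\mathbb Z^d\to\mathbb Z$ are another, through $h\mapsto2h-\sum_ix_i$ with $[\alpha,\beta]=[0,1]$. For $d=2$ the latter model is square ice.

### 6.2. Alternating sign matrices

The height matrices of alternating sign matrices of order $n$ are the functions with increments in $\{0,1\}$ that lie between $\max(0,i+j-n)$ and $\min(i,j)$. Extend them to $\mathbb Z^2$ by replacing each coordinate with the nearest point of $[0,n]$. The obstacles are then standard discretizations.

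Inspection of the six local patterns shows that the indicator of a nonzero matrix entry is

$$
1-|h(i+1,j+1)-h(i,j)-1|-|h(i+1,j)-h(i,j+1)| .
$$

The number $N_+$ of entries equal to $1$ is half the sum of $n$ and the number of nonzero entries. So for every $\lambda\ge1$, the weight $\lambda^{N_+}$ comes from convex potentials on diagonal bonds, and Theorem 9 applies.

For $\lambda=2$ this is the domino measure of [22]. Theorem 9 upgrades the limit shape obtained there to exact freezing outside the circle, which answers the question of Section 1.1 for the Aztec diamond. For $\lambda=1$, it shows in the same way that the facets of the limit shape of Bufetov and Obukhov [6] are exactly frozen, as first proved in [1]. Neither deduction uses an enumeration formula.

### 6.3. Boxed partitions of any dimension

Let $\pi_n$ be uniformly distributed among the arrays $\{1,\dots,n\}^d\to\{0,\dots,n\}$ that decrease weakly in each coordinate. These are boxed plane partitions for $d=2$ and boxed solid partitions for $d=3$.

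**Theorem 10.** *For every $d\ge2$ there is a closed set $Z\subset[0,1]^d$, cut out by a Lipschitz hypersurface, with the following properties. In (a) and (b), $c$ and $\delta$ are positive constants depending on $A$, and $n$ is large.*

*(a) If $A$ is a compact subset of the interior of $Z$ in $\mathbb R^d$, then $\pi_n=0$ on $nA$ with probability at least $1-e^{-cn^{d-1}}$.*

*(b) If $A\subset[0,1]^d\setminus Z$ is compact, then $\pi_n\ge\delta n$ on $nA$ with probability at least $1-e^{-cn^d}$.*

*(c) The volume of $Z$ lies in $(0,1/2]$.*

*Proof.* Write $\mathbf e=(1,\dots,1)\in\mathbb Z^d$. Let $D\subset\mathbb Z^{d+1}$ consist of the cells $(y,j)$ with $1\le j\le\pi_n(y)$, together with all points having a nonpositive coordinate. Put

$$
h(x)=\max\{j:(x+j\mathbf e,\,j)\in D\}.
$$

This is the usual bijection [17, 19] with the functions that satisfy $h(x+e_i)\le h(x)\le h(x+\mathbf e)+1$ and lie between

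$$
m_n(x)=\max(0,-x_1,\dots,-x_d),\qquad M_n(x)=\max\big(m_n(x),\ n-\max(0,x_1,\dots,x_d)\big).
$$

These obstacles are standard discretizations, and $\chi=0$ is a frozen state with $\tau=-\mathbf e$.

The scaled height functions of this fixed-boundary model satisfy a large deviation principle at speed $n^d$ in the uniform topology; see [17, Section 8] or [18, Theorem 4.10]. By Theorem 2 they have a limit shape $u\ge0$. Put $Z=\{u=0\}\cap[0,1]^d$.

For $j\ge1$, we have $\pi_n(y)\ge j$ if and only if $h(y-j\mathbf e)\ge j$. So (a) follows from Theorem 9, and (b) from Theorem 2. The symmetry that complements the partition in its box shows that $Z$ has volume at most $1/2$.

It remains to show that $Z$ has positive volume. Let $N_k$ count the decreasing arrays with entries in $\{0,\dots,k\}$. Lemma 3, applied to midpoints, gives $N_{k-1}N_{k+1}\le N_k^2$. Counting line by line gives $N_n\le4^{n^d}$. Choosing each entry freely in $8(dn-\sum_iy_i)+\{0,\dots,7\}$ gives $N_{8dn}\ge8^{n^d}$. By log-concavity,

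$$
N_n/N_{n-1}\ge2^{n^{d-1}/(8d)}.
$$

Subtracting $1$ from the positive entries shows that any given zero set has probability at most $N_{n-1}/N_n$.

Let $l=\lfloor\gamma n\rfloor$. A zero set that does not contain the cube of side $l$ at the corner $n\mathbf e$ is a union of $d$ monotone sets, each contained in a slab of thickness $l$. So there are at most $\binom{n+l}{l}^{dn^{d-2}}$ such zero sets. For small $\gamma$ this is at most $2^{n^{d-1}/(16d)}$. Hence the corner cube is zero with probability tending to $1$, and by (b) the set $Z$ has positive volume. $\square$

The same count shows that the order of the exponent in Theorem 1 is sharp. The array $\pi_n$ has no zero at all with probability

$$
N_{n-1}/N_n\ge1/N_1\ge4^{-n^{d-1}}.
$$

For $d=2$, Theorem 10 and the symmetries of the box upgrade the limit shape of [11] to exact freezing in the six corners of the hexagon. This answers the second part of Romik's question.

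## 7. Concluding remarks

### 7.1. Facets are inherited from the obstacles

Suppose that $\mathcal F(\overline m)$ and $\mathcal F(\overline M)$ are both empty. Then Theorem 1 applies with $a_n$ and also with $a_n+1$, so $\mathcal F(u)$ must be empty. Thus every facet of the limit shape with the slope of a frozen state lies in the same hyperplane as a facet of an obstacle.

### 7.2. The shape and fluctuations of the arctic surface

Our argument identifies the arctic surface in terms of the limit shape, but does not compute it. Since Theorem 2 is proved by compactness, it also gives no rate of convergence. In solvable planar models the arctic curve fluctuates on the scale $n^{1/3}$; see [2, 20]. For solid partitions the free layer of Section 4 is a random lozenge tiling. This suggests much smaller fluctuations, but we have not proved such a bound.

### 7.3. Other kinds of facets

Condition (1) is what makes the level surfaces Lipschitz. It fails for the gaseous facets of periodic dimer models [7], and for phases that are frozen in only some directions. Young tableaux of higher dimension also fall outside our setting, because their entries have no Lipschitz bound. It would be interesting to find an analogue of Theorem 6 in these cases, and in models without a height function, such as three-dimensional dimers [8] and groves [5].
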